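\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{RK}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\s}{\sigma}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Constant curvature quotients and the maximum principle]
{Rigidity of hypersurfaces with constant curvature quotients in warped
product manifolds via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Wu and Xia that a closed star-shaped
hypersurface with constant curvature quotient $H_k/H_l$ in a warped product
manifold is a slice. The proof is one application of the strong maximum
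principle and uses no integral formula. It also shows that the fiber need not
have constant curvature: a lower bound on its sectional curvature is enough.
\end{abstract}

\maketitle

\section{Introduction}

Which closed hypersurfaces have a constant curvature function? In the Euclidean
space, Hsiung \cite{Hs} used Minkowski's integral formulae to show that a
star-shaped hypersurface with a constant higher order mean curvature $H_k$ is a
sphere. Alexandrov \cite{A} treated embedded hypersurfaces by reflection.
Quotients $H_k/H_l$ in the space forms can be handled by either method, see
Korevaar \cite{Kor} and Koh \cite{Koh}. In warped product manifolds, constant
mean curvature was studied by Montiel \cite{Mon} and Brendle \cite{Br}, and
constant $H_k$ by Al\'ias, Impera and Rigoli \cite{AIR} and by Brendle and
Eichmair \cite{BE}. The quotients were settled by Wu and Xia \cite{WX}. Their
integral method was later extended to radially varying coefficients by Kwong,
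Lee and Pyo \cite{KLP} and to shifted curvatures by Sheng, Wang and Wu
\cite{SWW}. The purpose of this paper is to give a simpler proof of the quotient
theorem of \cite{WX}.

The setting is as follows. Let $n\ge3$, let $(N^{n-1},g_N)$ be a closed
connected Riemannian manifold, and let $K\in\R$. On $M=[0,\bar r)\times N$,
$0<\bar r\le\infty$, consider the metric
\[
\bar g=dr^2+\la(r)^2g_N,
\]
where $\la$ is smooth and positive on $[0,\bar r)$ and satisfies
\begin{itemize}
\item[(C1)] $\la'>0$ on $(0,\bar r)$;
\item[(C2)] $Q:=\dfrac{\la''}{\la}+\dfrac{K-\la'^2}{\la^2}>0$ on $(0,\bar r)$.
\end{itemize}

Hypersurfaces are smooth, connected and immersed, carry a unit normal field
$\nu$, and are not contained in the boundary $\{0\}\times N$. We write $H_j$ for
the normalized $j$-th elementary symmetric function of the principal curvatures,
with $H_0=1$. A hypersurface is \emph{star-shaped} if $\ip{\p_r}{\nu}\ge0$.

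\begin{theo}[{Wu--Xia \cite[Theorem 1.1]{WX}}]\label{main}
Suppose that $N$ has constant sectional curvature $K$ and that (C1) and (C2)
hold. Let $1\le l<k\le n-1$. If $\Sigma\subset M$ is a closed star-shaped
hypersurface on which $H_l$ has no zero and $H_k/H_l$ is a constant $c$, then
$\Sigma$ is a slice $\{r_0\}\times N$ with $r_0\in(0,\bar r)$.
\end{theo}

Our argument gives the following more general statement with no extra work.

\begin{theo}\label{general}
Theorem \ref{main} remains true if the sectional curvature of $N$ is only
assumed to be at least $K$, and if $0\le l<k\le n-1$.
\end{theo}

The proof in \cite{WX} computes the divergence of the Newton tensors, using that
$M$ is locally conformally flat. This yields two Minkowski formulae with error
terms. The error terms are compared with each other, and the equality case of
the Newton--Maclaurin inequalities is invoked. We use none of these steps.
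After scaling the metric so that $H_k=H_l$, we show that
\[
P=\ip{\la\p_r}{\nu}-\int_0^r\la(s)\,ds
\]
is a supersolution of the linearization of the equation $H_k-H_l=0$. The Hessian
of $P$ comes from a single use of the Codazzi equation. The sign comes from an
elementary observation: a log-concave sequence with $H_l=H_k$ is rising at $l$
and falling at $k$.

\begin{RK}\
\begin{itemize}
\item[(1)] The function $P$ is not new. Up to sign and scaling, it was used by
Al\'ias and Dajczer \cite{AD} for constant mean curvature, and by Al\'ias,
Impera and Rigoli \cite{AIR} for constant $H_k$. The latter is the work closest
to ours, and the case $l=0$ of Theorem \ref{general} is essentially due to them.
What we add is that the same function works for every quotient, through
Lemma \ref{alg}. We know of no earlier proof of Theorem \ref{main} along these
lines.
\item[(2)] Related functions appear in an integral formula of Gao and Ma
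\cite{GM} and in Gao's maximum principle for self-similar solutions \cite{Gao}.
Wu and Xia \cite{WX2} applied a maximum principle to a different family of
quotients, built from the Gauss--Bonnet curvatures.
\item[(3)] The paper \cite{WX} also contains separate theorems on linear
combinations of the $H_j$, on weighted curvatures and on Gauss--Bonnet
curvatures. We do not reprove those; see Remark \ref{last}.
\end{itemize}
\end{RK}

Section 2 contains the algebraic lemma and the Hessian of $P$. In Section 3 we
combine them to prove Theorems \ref{main} and \ref{general}.

\section{Preliminaries}

We begin with symmetric functions. Put $m=n-1\ge2$. For $\ka\in\R^m$ let
$\s_j(\ka)$ be the $j$-th elementary symmetric function, let
$H_j=\s_j/\binom mj$, and set $H_{-1}=H_{m+1}=0$. Write $\p_i=\p/\p\ka_i$. For
$0\le j\le m$,
\begin{equation}\label{sums}
\begin{gathered}
\sum_i\p_iH_j=jH_{j-1},\qquad \sum_i\ka_i\,\p_iH_j=jH_j,\\
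\sum_i\ka_i^2\,\p_iH_j=mH_1H_j-(m-j)H_{j+1}.
\end{gathered}
\end{equation}
The second identity is Euler's relation. The other two follow from it on summing
$\p_i\s_{j+1}=\s_j-\ka_i\p_i\s_j$ over $i$ with weights $1$ and $\ka_i$.

We quote two classical facts.
\begin{itemize}
\item[(N)] (Newton, see \cite[\S4.3]{HLP}.) In any number $d$ of real variables,
$H_{j-1}H_{j+1}\le H_j^2$ for $1\le j\le d$. In unnormalized form this reads
\[
\s_{j-1}\s_{j+1}\le\frac{j(d-j)}{(j+1)(d-j+1)}\,\s_j^2,
\]
so $\s_{j-1}\s_{j+1}<\s_j^2$ whenever $\s_j\neq0$.
\item[(G)] (G\aa rding \cite{Ga}, see also \cite[\S1]{CNS}.) Let $\Gamma_k^+$ be
the connected component of $\{H_k>0\}\subset\R^m$ that contains the positive
cone. On $\Gamma_k^+$ one has $H_j>0$ and $\p_iH_j>0$ for $1\le j\le k$ and all
$i$.
\end{itemize}

\begin{lemm}\label{alg}
Let $0\le l<k\le m$, $G=H_k-H_l$ and $G_i=\p_iG$. If $\ka\in\Gamma_k^+$ and
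$G(\ka)=0$, then $G_i>0$ for all $i$, and
\begin{equation}\label{signs}
\sum_iG_i(\ka_i-1)\le0\le\sum_iG_i\ka_i(\ka_i-1).
\end{equation}
\end{lemm}

\begin{proof}
By (N) and (G), the ratios $H_j/H_{j-1}$ are non-increasing for
$1\le j\le k+1$. Those with $l<j\le k$ are positive and have product
$H_k/H_l=1$, so $H_{l+1}/H_l\ge1\ge H_k/H_{k-1}$. Hence
\[
H_{l-1}\le H_l\le H_{l+1},\qquad H_{k-1}\ge H_k\ge H_{k+1}.
\]
Now \eqref{sums} and $H_k=H_l$ give
\begin{align*}
\sum_iG_i(\ka_i-1)&=k(H_k-H_{k-1})+l(H_{l-1}-H_l)\le0,\\
\sum_iG_i\ka_i(\ka_i-1)&=(m-k)(H_k-H_{k+1})+(m-l)(H_{l+1}-H_l)\ge0.
\end{align*}

The inequality $G_i>0$ is the well-known ellipticity of the quotient; here is
the proof. For $l=0$ it is part of (G). For $l\ge1$, let $s_j$ be the $j$-th
elementary symmetric function of the $m-1$ variables other than $\ka_i$. For
$1\le j\le k$ we have $\p_i\s_j=s_{j-1}>0$ and
\[
0<\frac{H_j}{\p_iH_j}=\ka_i+\frac{s_j}{s_{j-1}}.
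\]
By (N), the right-hand side is strictly decreasing in $j$. Since $H_k=H_l$, it
follows that $\p_iH_k>\p_iH_l$.
\end{proof}

We turn to the warped product, assuming that $N$ has sectional curvature at
least $K$. Our convention is
$\bar R(Y,Z)=[\bar\nabla_Y,\bar\nabla_Z]-\bar\nabla_{[Y,Z]}$. Let
\[
X=\la\p_r,\qquad V=\la',\qquad \Phi=\int_0^r\la(s)\,ds.
\]
Then $X=\bar\nabla\Phi$, and for all vectors $Y,Z$,
\begin{equation}\label{X}
\bar\nabla_YX=VY,\qquad\text{hence}\qquad \bar R(Y,Z)X=Y(V)Z-Z(V)Y.
\end{equation}
Every $2$-plane $\Pi$ has an orthonormal basis
$\{Y,\ \cos\theta\,\p_r+\sin\theta\,Z\}$, where $Y,Z$ are orthonormal and
tangent to the slice. The curvature formula for warped products
\cite[Chapter 7, Proposition 42]{ON} gives
\begin{equation}\label{sec}
\sec(\Pi)=-\frac{\la''}{\la}\cos^2\theta
+\frac{\sec_N(Y,Z)-\la'^2}{\la^2}\sin^2\theta
\ \ge\ -\frac{\la''}{\la}+Q\sin^2\theta .
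\end{equation}
Here $|\sin\theta|$ is the length of the component of $\p_r$ orthogonal to
$\Pi$.

On a hypersurface $\Sigma$, let $\nabla$ be the induced connection and
$hY=\bar\nabla_Y\nu$ the shape operator. Decompose $X=\xi+u\nu$, where
$\xi=\nabla\Phi$ is tangent to $\Sigma$ and $u=\ip X\nu$. The tangential and
normal parts of $\bar\nabla_YX=VY$ are
\begin{equation}\label{first}
\nabla_Y\xi=VY-u\,hY,\qquad \nabla u=h\xi .
\end{equation}
At a given point, let $e_1,\dots,e_m$ be an orthonormal basis with
$he_i=\ka_ie_i$, and write $\xi_i=\ip\xi{e_i}$.

\begin{prop}\label{hess}
If $\Sigma$ is star-shaped, then $P=u-\Phi$ satisfies, for each $i$,
\[
\nabla^2P(e_i,e_i)\le\ip{(\nabla_\xi h)e_i}{e_i}+(\ka_i-1)(V-u\ka_i)
-\frac{uQ}{\la^2}\bigl(|\xi|^2-\xi_i^2\bigr).
\]
\end{prop}

\begin{proof}
By \eqref{first}, $\nabla P=h\xi-\xi$, and therefore
\[
\nabla^2P(e_i,e_i)=\ip{(\nabla_{e_i}h)\xi}{e_i}+(\ka_i-1)(V-u\ka_i).
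\]
The Codazzi equation reads
$(\nabla_{e_i}h)\xi=(\nabla_\xi h)e_i+\bar R(e_i,\xi)\nu$. By the symmetries of
$\bar R$, by \eqref{X}, and since $\nu(V)=u\la''/\la$,
\[
\ip{\bar R(e_i,\xi)\nu}{e_i}=\ip{\bar R(e_i,\nu)(X-u\nu)}{e_i}
=-u\Bigl(\frac{\la''}{\la}+\sec(e_i,\nu)\Bigr).
\]
The component of $\p_r$ orthogonal to $e_i$ and $\nu$ is $(\xi-\xi_ie_i)/\la$.
As $u\ge0$, the claim follows from \eqref{sec}.
\end{proof}

\section{Rigidity for curvature quotients}

We use Hopf's strong maximum principle \cite[Theorem 3.5]{GT} in the following
form. If $A$ is a smooth positive definite symmetric tensor on a closed
connected Riemannian manifold, then every $C^2$ function $f$ with
$A^{ij}\nabla_i\nabla_jf\le0$ is constant.

\begin{proof}[Proof of Theorems \ref{main} and \ref{general}]
We start, as usual, from an elliptic point. Let $r_0=\max_\Sigma r>0$. At a
point where $r=r_0$, the function $\Phi$ is maximal, so $\xi=0$, and
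$u=\la(r_0)$ by star-shapedness. There $\nabla^2\Phi\le0$, so \eqref{first} and
(C1) give $\ka_i\ge\la'(r_0)/\la(r_0)>0$ for all $i$. Thus $c>0$. Since $\Sigma$
is connected and $H_l$ has no zero, $H_l$ and $H_k=cH_l$ are positive
everywhere. By connectedness again, $\ka\in\Gamma_k^+$ on all of $\Sigma$.

Replacing $\bar g$ by $a^2\bar g$ replaces $\la(r)$ by $a\la(r/a)$ and $\ka$ by
$\ka/a$, and preserves the hypotheses. Taking $a=c^{1/(k-l)}$, we may assume
that $G=H_k-H_l$ vanishes on $\Sigma$.

Regard $G$ as a polynomial in the entries of $h$. The smooth tensor
$G^{ij}=\p G/\p h_{ij}$ is diagonal in the basis $e_i$, with entries $G_i$, so
it is positive definite by Lemma \ref{alg}. Multiply the inequality of
Proposition \ref{hess} by $G_i$ and sum over $i$. The terms involving $\nabla h$
add up to $\xi(G)=0$, and we obtain
\begin{equation}\label{key}
\begin{split}
G^{ij}\nabla_i\nabla_jP\le{}&V\sum_iG_i(\ka_i-1)-u\sum_iG_i\ka_i(\ka_i-1)\\
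&-\frac{uQ}{\la^2}\sum_iG_i\bigl(|\xi|^2-\xi_i^2\bigr).
\end{split}
\end{equation}
We have $u,V,Q\ge0$ (at $r=0$ by continuity). By Lemma \ref{alg}, each of the
three terms on the right is nonpositive. Hence $P$ is constant, and all three
terms vanish.

The last sum in \eqref{key} is at least $(m-1)(\min_iG_i)|\xi|^2$, so
$uQ\,\xi=0$ on $\Sigma$. Near any point where $r=r_0$ we have $u>0$ and $Q>0$,
and thus $\la\nabla r=\xi=0$. The set $\{r=r_0\}$ is therefore open and closed
in $\Sigma$, so $r\equiv r_0$. Finally, the image of $\Sigma$ is open and
compact in the connected slice $\{r_0\}\times N$, so it is the whole slice.
\end{proof}

\begin{RK}\label{last}
Once $\ka$ is known to lie in $\Gamma_k^+$, the proof uses nothing about $G$
beyond $G_i>0$ and \eqref{signs}. It therefore applies to any equation
$G(\ka)=0$, with $G$ smooth and symmetric, for which these inequalities hold
along $\Sigma$. They do not hold for all the linear combinations considered in
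\cite{WX}. For example, take $m\ge3$ and $G=H_1+H_3-2$. At
$\ka=(2m,0,\dots,0)\in\overline{\Gamma_3^+}$ we have $G=0$ but
$\sum_iG_i(\ka_i-1)=1$.
\end{RK}

\end{document}
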